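\documentclass[a4paper]{amsart}
\usepackage{lmodern,amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{plain}
\newtheorem*{introiter}{Theorem~\ref{thm:iteration}}
\newtheorem*{introconv}{Theorem~\ref{thm:converse}}

\DeclareMathOperator{\cf}{cf}
\let\leq\leqslant
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ccc}{\mathsf{CCC}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\1}{\mathds 1}
\newcommand{\forces}{\mathrel{\Vdash}}
\newcommand{\tup}[1]{\langle#1\rangle}

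\title{Iterating Chain Conditions with Countable Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Say that a forcing is ccc if each of its predense sets has a countable predense subset. Bromham and Karagila \cite{BK} used a choiceless theory of properness to prove that, under Dependent Choice, this property is preserved by finite support iterations. We give a short proof which uses neither properness nor elementary submodels, and which needs only the Axiom of Countable Choice. We also show that Countable Choice is necessary, already for two-step iterations. This answers two of their questions.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the amount of choice, and of machinery, needed to iterate the countable chain condition. Solovay and Tennenbaum \cite{ST} proved in $\ZFC$ that a finite support iteration of ccc forcings is ccc. Their theorem underlies the consistency proof for Martin's Axiom, and its usual proof is a short argument about uncountable antichains.

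In $\ZF$ antichains say much less about a forcing, and the familiar formulations of ccc are no longer equivalent. Karagila and Schweber \cite{KS} compared several of them and argued in favour of the one they call $\ccc_3$, which asks that predense sets have countable predense subsets. Bromham and Karagila recently proved that the Principle of Dependent Choice ($\DC$) suffices for an iteration theorem for $\ccc_3$ \cite[Theorem~3.11]{BK}.\footnote{References to \cite{BK} follow the numbering of the version dated November 18, 2026.} For this they set up properness using countable elementary submodels of suitable $V_\alpha$, show that these models behave well in intermediate extensions, and pass through Mekler's characterisation of ccc by generic conditions.

Our main result is a direct proof of their theorem, using only the forcing theorem and the definitions. It works under the Axiom of Countable Choice ($\AC_\omega$), which is strictly weaker than $\DC$.

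\begin{introiter}[$\AC_\omega$]
Every finite support iteration of $\ccc_3$ forcings is $\ccc_3$.
\end{introiter}

The proof rests on one observation. If a $\ccc_3$ extension has a witness to some statement inside a given ground model set, then it has one inside a countable subset fixed in advance. Applying this twice gives the successor step, with all choices made in the ground model. At a limit step we need only an $\omega$-sequence of ordinals, and taking least ordinals requires no choice.

Following a remark of Schlicht, Bromham and Karagila also showed that an iteration theorem for $\ccc_3$ implies that countable unions of countable sets are countable \cite[Theorem~3.2]{BK}. Our second result strengthens this, and shows that the hypothesis above is optimal.

\begin{introconv}
If $\ccc_3$ is preserved by two-step iterations, or by finite support iterations of length $\omega$, then $\AC_\omega$ holds.
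\end{introconv}

So the iteration theorem is equivalent to $\AC_\omega$ over $\ZF$, and so is its two-step case. This answers Questions~5.3 and~5.4 of \cite{BK}. The results of that paper on Knaster properties are independent of the iteration theorem, and we do not discuss them. We end with a question about separative forcings.

\section{Preliminaries}
We work in $\ZF$, and additional assumptions are indicated in each statement. Finite sets count as countable. The axiom $\AC_\omega$ says that every countable family of non-empty sets has a choice function. It follows from $\DC$, does not imply $\DC$, and implies that countable unions of countable sets are countable (see \cite[Chapters~2 and~8]{Jech:AC}).

Our forcing conventions are those of \cite[\S2]{BK}. A \emph{forcing} is a preorder with a maximum $\1$, and $q\leq p$ means that $q$ is stronger than $p$. A set of conditions is \emph{predense} if every condition is compatible with one of its members. Names are sets of pairs $\tup{p,\dot x}$, and $\dot G$ is the canonical name for the generic filter. As usual, statements about all $V$-generic filters are shorthand for statements about the forcing relation.

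A $\PP$-name $\dot\QQ$ for a forcing comes with a set $N$ of names for its conditions. All that we need to know about $N$ is that it contains the name $\dot\1$ for the maximum, and that $\dot\QQ^G=\{\dot q^G\mid\dot q\in N\}$ for every generic $G$. The iteration $\PP\ast\dot\QQ$ is $\PP\times N$, where $\tup{r,\dot s}\leq\tup{p,\dot q}$ if $r\leq p$ and $r\forces\dot s\leq\dot q$. Thus any $E\subseteq\PP\ast\dot\QQ$ is itself a $\PP$-name, and
\[E^G=\{\dot q^G\mid\tup{p,\dot q}\in E,\ p\in G\}\subseteq\dot\QQ^G.\]
The two facts in this section are standard. We include their proofs to make it clear that no choice is involved.

\begin{fact}\label{fact:two-step}
A set $E\subseteq\PP\ast\dot\QQ$ is predense if and only if $E^G$ is predense in $\dot\QQ^G$ for every generic $G\subseteq\PP$.
\end{fact}
\begin{proof}
Suppose that $E$ is predense and fix $\dot q\in N$. For any $p\in\PP$, the condition $\tup{p,\dot q}$ has a common extension $\tup{r,\dot s}$ with some $\tup{p',\dot q'}\in E$, and $r\leq p$ forces that $\dot q'\in E$ and $\dot s\leq\dot q,\dot q'$. So densely many conditions force that $\dot q$ is compatible with a member of $E$.

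Conversely, given $\tup{p,\dot q}$, let $G$ be a generic filter containing $p$. As $E^G$ is predense, there are $\tup{p',\dot q'}\in E$ with $p'\in G$, and $\dot s\in N$, such that $\dot s^G$ extends both $\dot q^G$ and $\dot q'^G$. Some $r\leq p,p'$ forces this, and then $\tup{r,\dot s}$ extends both $\tup{p,\dot q}$ and $\tup{p',\dot q'}$.
\end{proof}

In a \emph{finite support iteration} $\tup{\PP_\alpha,\dot\QQ_\beta\mid\alpha\leq\delta,\beta<\delta}$, each $\dot\QQ_\beta$ is a $\PP_\beta$-name for a forcing, with its set of names $N_\beta$. The conditions of $\PP_\alpha$ are the functions $p$ on $\alpha$ such that $p(\beta)\in N_\beta$ for all $\beta<\alpha$, and $p(\beta)=\dot\1$ for all but finitely many $\beta$. We let $q\leq p$ if $q\restriction\beta\forces q(\beta)\leq p(\beta)$ for all $\beta<\alpha$. So $\PP_0$ has one element and $\PP_{\alpha+1}\cong\PP_\alpha\ast\dot\QQ_\alpha$. Padding conditions with $\dot\1$, we regard $\PP_\alpha$ as a subset of $\PP_\delta$. Then $\PP_\gamma=\bigcup_{\alpha<\gamma}\PP_\alpha$ for every limit $\gamma\leq\delta$.

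\begin{fact}\label{fact:restriction}
Let $\alpha\leq\delta$, $p\in\PP_\alpha$, and $q\in\PP_\delta$. Then $p$ is compatible with $q$ in $\PP_\delta$ if and only if $p$ is compatible with $q\restriction\alpha$ in $\PP_\alpha$.
\end{fact}
\begin{proof}
If $r\leq p,q$, then $r\restriction\alpha\leq p,q\restriction\alpha$. If $r\in\PP_\alpha$ extends $p$ and $q\restriction\alpha$, then the condition which agrees with $r$ below $\alpha$ and with $q$ elsewhere extends $p$ and $q$.
\end{proof}

In particular, the compatibility of two conditions does not depend on the stage of the iteration in which we compute it.

\section{Iterations of the countable chain condition}
\subsection{Background}
\begin{definition}[{\cite[Definition~4.1]{KS}}]
A forcing is $\ccc_3$ if each of its predense subsets has a countable predense subset.
\end{definition}

An \emph{iteration of $\ccc_3$ forcings} is one in which every iterand is forced to be $\ccc_3$ by the preceding stage.

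Karagila and Schweber \cite[\S5]{KS} showed that under $\DC$ this property is equivalent to Mekler's version of ccc \cite{Mekler}, which is the starting point of the proof in \cite{BK}. They also studied in $\ZF$ the classical covering property of ccc extensions, namely that a new function into the ground model is captured, value by value, by countable sets from the ground model. Lemma~\ref{lemma:witness} below is a form of this standard argument.

Ikegami and Schlicht \cite{IS} obtained an iteration theorem in $\ZF$ for a different chain condition, \emph{uniform narrowness}, by requiring the iteration to come with a sequence of names for witnesses. Their successor step passes to the intermediate extension, takes an enumeration there, and captures its values in the ground model. Ours has the same outline, with predense sets in place of their sets of ordinals.

In the limit step, the idea of restricting a predense set to an earlier stage and lifting a countable predense subset back is taken from \cite[Lemma~3.14]{BK}. There the relevant stages are supplied by an elementary submodel. We find them by separating cases according to cofinality, as in the textbook proof of the Solovay--Tennenbaum theorem \cite[Chapter~16]{Jech:ST}. No result from these works is used in the proofs below.

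\subsection{Iterability in \texorpdfstring{$\ZF$}{ZF}}
As in \cite[Theorem~3.2]{BK}, we read a choice function off an enumerated predense set. The sets from which we choose may now be arbitrary, because we place their elements in a forcing with no incompatible conditions.

\begin{theorem}\label{thm:converse}
If $\ccc_3$ is preserved by two-step iterations, or by finite support iterations of length $\omega$, then $\AC_\omega$ holds.
\end{theorem}
\begin{proof}
Let $\tup{A_n\mid n<\omega}$ be a sequence of non-empty sets. Let $\PP$ consist of a maximum $\1$ and, below it, the natural numbers as pairwise incompatible atoms. Being countable, $\PP$ is $\ccc_3$. Let $\QQ$ be the set of finite subsets of $\bigcup_{n<\omega}A_n$, ordered by reverse inclusion. Every singleton is predense in $\QQ$, so $\QQ$ is $\ccc_3$ in every extension.

Depending on the hypothesis, let $\RR$ be either $\PP\ast\check\QQ$, or the iteration of length $\omega$ whose iterands are $\PP$, $\QQ$, and then trivial forcings.\footnote{In the second case the first coordinate of a condition is a $\PP_0$-name, and we refer to it by its value in $\PP$.} Then $\RR$ is $\ccc_3$, and two of its conditions are compatible exactly when their first coordinates are.

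Let $D$ be the set of $r\in\RR$ whose first coordinate is some $n<\omega$ and forces the second coordinate to be $\{a\}$, for some $a\in A_n$. This $a$ is determined by $r$, and we denote it by $a(r)$. Every $n<\omega$ is the first coordinate of a member of $D$, so $D$ is predense. Let $\{r_k\mid k<\omega\}\subseteq D$ be predense. For each $n$, some $r_k$ has first coordinate $n$, as no other member of $D$ is compatible with a condition whose first coordinate is $n$. Let $k(n)$ be the least such $k$. Then $a(r_{k(n)})\in A_n$ for all $n$, so we have a choice function.
\end{proof}

\subsection{Iterability in \texorpdfstring{$\ZF+\AC_\omega$}{ZF+AC-omega}}
We now turn to the main theorem, and assume $\AC_\omega$ in the ground model until its proof is complete.

\begin{theorem}[$\AC_\omega$]\label{thm:iteration}
Every finite support iteration of $\ccc_3$ forcings is $\ccc_3$.
\end{theorem}

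We begin with the observation from the introduction, and then treat successor and limit stages in turn.

\begin{lemma}\label{lemma:witness}
Let $\PP$ be $\ccc_3$, let $I$ be a set, and let $\varphi(x)$ be a formula of the forcing language, possibly with names as parameters. There is a countable $J\subseteq I$ such that
\[\1\forces(\exists i\in\check I)\,\varphi(i)\to(\exists i\in\check J)\,\varphi(i).\]
\end{lemma}
\begin{proof}
Densely many conditions either force $\varphi(\check\imath)$ for some $i\in I$, or force that $\varphi$ has no witness in $\check I$. Let $C$ be a countable predense set of such conditions. For each $p\in C$ of the first kind, choose $i_p\in I$ such that $p$ forces $\varphi(\check\imath_p)$, and let $J$ be the set of these $i_p$. Any generic $G$ contains some $p\in C$. If $\varphi$ has a witness from $I$ in $V[G]$, then $p$ is of the first kind, and $i_p\in J$ is a witness.
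\end{proof}

\begin{lemma}\label{lemma:successor}
If $\PP$ is $\ccc_3$ and forces that $\dot\QQ$ is $\ccc_3$, then so is $\PP\ast\dot\QQ$.
\end{lemma}
\begin{proof}
Let $D\subseteq\PP\ast\dot\QQ$ be predense, and let $\mathcal C\in V$ be the set of its countable subsets. By $\AC_\omega$, $\mathcal C$ is closed under countable unions.

We first show that for each generic $G\subseteq\PP$ there is some $E\in\mathcal C$ such that $E^G$ is predense in $\dot\QQ^G$. By Fact~\ref{fact:two-step}, $D^G$ is predense. Since $\dot\QQ^G$ is $\ccc_3$ in $V[G]$, there is a function $f\colon\omega\to D^G$ in $V[G]$ whose range is predense. Fix a name $\dot f$ for it. Working in $V$, choose for each $n<\omega$ a set $E_n\in\mathcal C$ as in Lemma~\ref{lemma:witness}, applied to $I=D$ and the formula
\[\varphi_n(\tup{p,\dot q})\colon\quad p\in\dot G\ \text{ and }\ \dot q^{\dot G}=\dot f(n).\]
Since $f(n)\in D^G$, in $V[G]$ the formula $\varphi_n$ has a witness in $D$. So it has one in $E_n$, which means that $f(n)\in E_n^G$. Therefore $E=\bigcup_{n<\omega}E_n\in\mathcal C$ is as required.

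Now apply Lemma~\ref{lemma:witness} to $I=\mathcal C$ and the formula ``$x^{\dot G}$ is predense in $\dot\QQ$''. We get a countable $J\subseteq\mathcal C$ such that for every generic $G$, some $E\in J$ has $E^G$ predense. Then $F=\bigcup J$ is a countable subset of $D$, and $F^G$ is predense for every generic $G$. By Fact~\ref{fact:two-step}, $F$ is predense.
\end{proof}

\begin{lemma}\label{lemma:limit}
Let $\PP_\delta$ be a finite support iteration of limit length. If $\PP_\alpha$ is $\ccc_3$ for all $\alpha<\delta$, then $\PP_\delta$ is $\ccc_3$.
\end{lemma}
\begin{proof}
Let $D\subseteq\PP_\delta$ be predense. Say that $E\subseteq D$ \emph{covers} $\alpha$ if every condition in $\PP_\alpha$ is compatible with a member of $E$. Each $\alpha<\delta$ is covered by a countable set. Indeed, $\{q\restriction\alpha\mid q\in D\}$ is predense in $\PP_\alpha$ by Fact~\ref{fact:restriction}, so it has a countable predense subset. Choose for each member of this subset a condition in $D$ which restricts to it. The chosen conditions cover $\alpha$, again by Fact~\ref{fact:restriction}.

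Next, we find ordinals $\alpha_0<\alpha_1<\dots$, with supremum $\gamma\leq\delta$, such that each $\alpha_n$ is covered by a countable subset of $D\cap\PP_\gamma$. If $\cf(\delta)=\omega$, any increasing sequence cofinal in $\delta$ will do. Otherwise, every countable subset of $\PP_\delta$ is contained in some $\PP_\beta$ with $\beta<\delta$. So we may let $\alpha_0=0$, and let $\alpha_{n+1}$ be the least $\beta$ such that $\alpha_n<\beta<\delta$ and a countable subset of $D\cap\PP_\beta$ covers $\alpha_n$.

Choose for each $n$ a countable $E_n\subseteq D\cap\PP_\gamma$ which covers $\alpha_n$. We claim that the countable set $\bigcup_{n<\omega}E_n$ is predense. Given $p\in\PP_\delta$, its restriction $p\restriction\gamma$ has finite support, so it lies in some $\PP_{\alpha_n}$ and is compatible with some $q\in E_n$. As $q\in\PP_\gamma$, Fact~\ref{fact:restriction} shows that $q$ is compatible with $p$.
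\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iteration}]
Each stage $\PP_\alpha$ is $\ccc_3$ by induction on $\alpha$. This is trivial for $\alpha=0$, and it follows from Lemma~\ref{lemma:successor} at successors and from Lemma~\ref{lemma:limit} at limits.
\end{proof}

\begin{corollary}
The following are equivalent in $\ZF$.
\begin{enumerate}
\item $\AC_\omega$.
\item $\ccc_3$ is preserved by two-step iterations.
\item $\ccc_3$ is preserved by finite support iterations of length $\omega$.
\item $\ccc_3$ is preserved by all finite support iterations.
\end{enumerate}
In particular, all of them follow from $\DC$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lemma:successor} and Theorem~\ref{thm:iteration}, (1) implies (2) and (4). Clearly (4) implies (3). By Theorem~\ref{thm:converse}, each of (2) and (3) implies (1).
\end{proof}

\section{Open questions}
The forcing $\QQ$ in the proof of Theorem~\ref{thm:converse} is a partial order, but it is not separative, and the argument depends on conditions which the separative quotient would identify. The definition of $\ccc_3$ allows this, since it applies to all preorders. We do not know whether less choice suffices when such conditions are identified.

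\begin{question}
Suppose that every finite support iteration of separative $\ccc_3$ forcings has a $\ccc_3$ separative quotient. Does $\AC_\omega$ follow?
\end{question}

\end{document}
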